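\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\renewcommand{\baselinestretch}{1.15}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Antipodal vertices and the skeleta of centrally symmetric polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Winter asked whether the graph of a centrally symmetric polytope determines which of its vertices are antipodal. We show that it does not, even up to isomorphism and even for simplicial polytopes of a given dimension $d\ge4$, and we find exactly how many faces must be added. The $k$-skeleton of a centrally symmetric simplicial $d$-polytope determines the antipodal map up to isomorphism if and only if $k\ge\lfloor d/2\rfloor$. The positive half rests on a result for arbitrary polytopes: any two antipodal maps on one face lattice are conjugate. In high dimensions the ambiguity is as great as it could be. All the involutions of a simplicial complex which pass an obvious test extend to antipodal maps of a single polytopal skeleton.
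\end{abstract}

\maketitle

\section{Introduction: the antipodality problem}

How much of a polytope can be recovered from its faces of low dimension is an old question; see \cite[Chapter 12]{Gru} and the surveys \cite{Bay,KalHB}. We study what can be recovered about central symmetry. A $d$-dimensional polytope, or \emph{$d$-polytope}, $P\subset\R^d$ is \emph{centrally symmetric} if $P=-P$. Its \emph{antipodal map} is the involution $F\mapsto-F$ of its face lattice. The \emph{$k$-skeleton} of $P$ consists of the faces of dimension at most $k$, so the 1-skeleton is the graph. We always assume $k\ge1$.

An isomorphism $\varphi$ between skeleta, or face lattices, of two centrally symmetric polytopes is \emph{equivariant} if $\varphi(-F)=-\varphi(F)$ for every $F$. Winter \cite{Win} asked whether the graph determines the antipodal pairs of vertices. For the cube and the cross-polytope they are just the pairs at maximum distance, and one might hope for some rule that works in general.

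If the dimensions are allowed to differ, a known polytope already shows that there is no such rule. With $S=[-1,1]^2$, the 4-polytope $\conv((S\times2S)\cup(2S\times S))$ of Joswig and Ziegler \cite{JZ} has the graph of the 5-cube, but its antipodal vertices are at distance 4. We claim no novelty for this observation. It is also a weak form of failure if some isomorphism is not equivariant while another one is. We therefore fix the dimension, and ask for more. Let us say that the $k$-skeleton \emph{determines the antipodal map up to isomorphism} in a class of centrally symmetric $d$-polytopes if, whenever two members have isomorphic $k$-skeleta, at least one isomorphism of these skeleta is equivariant.

Three classical theorems say that a skeleton determines the combinatorial type of a $d$-polytope.

\begin{theorem}\label{classical}
Two $d$-polytopes are combinatorially equivalent in each of the following cases.
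\begin{enumerate}[(i)]
\item They have isomorphic $(d-2)$-skeleta \cite[\S12.3]{Gru}.
\item They are simplicial, with isomorphic $\lfloor d/2\rfloor$-skeleta (Perles; see \cite{Bay,KalHB}).
\item They are simple, with isomorphic graphs \cite{BM,Kal}.
\end{enumerate}
\end{theorem}

These theorems make no mention of the antipodal map. Our results are as follows.
\begin{enumerate}[(i)]
\item Combinatorially equivalent centrally symmetric polytopes always admit an equivariant equivalence (Theorem~\ref{lattice}).
\item For every $d\ge4$, there are two centrally symmetric simplicial $d$-polytopes whose $(\lfloor d/2\rfloor-1)$-skeleta are isomorphic, although no isomorphism of their graphs is equivariant (Theorem~\ref{main}).
\item For simplicial $d$-polytopes, the $k$-skeleton determines the antipodal map up to isomorphism if and only if $k\ge\lfloor d/2\rfloor$ (Corollary~\ref{threshold}).
\item Let $K$ be any simplicial complex. There is one complex containing the $k$-skeleton of $K$, and one dimension $d$, in which every admissible involution of $K$ is induced by the antipodal map of a $d$-polytope with that $k$-skeleton (Theorem~\ref{universal}).
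\item One graph can carry arbitrarily many inequivalent antipodal maps, all coming from polytopes of the same dimension (Corollary~\ref{many}).
\end{enumerate}

By (i) and (ii), the graph determines the antipodal map up to isomorphism for all centrally symmetric $d$-polytopes precisely when $d\le3$. The examples in (ii) have $30d$ vertices when $d$ is even.

In (iv), an involution is \emph{admissible} if it is an automorphism which sends no vertex to itself or to a neighbour. Every antipodal map in dimension at least 2 has this property.

We prove (i) in \S2, using Smith theory. In \S3 we show how to replace a vertex by two vertices which the $k$-skeleton cannot tell apart, and in \S4 we do this along a whole cycle. Joining up these pairs in two different ways gives (ii) and (iii) in \S5. Parts (iv) and (v) are proved in \S6. We have not found the threshold in (iii) for nonsimplicial polytopes when $d\ge5$; this is discussed in \S7.

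\section{Polytopes with the same face lattice}

The aim of this section is to compare two antipodal maps on one lattice. We need two theorems of Smith, for which we refer to \cite[Chapter III, \S5 and \S8]{Bre}. A \emph{mod $2$ homology $r$-sphere} here means a finite simplicial complex with the same $\Z/2$-homology as $S^r$; the empty complex is allowed, with $r=-1$.

\begin{theorem}\label{smith}
\begin{enumerate}[(i)]
\item The fixed point set of a simplicial involution of a mod $2$ homology $n$-sphere has the mod $2$ homology of an $r$-sphere, for some $r$ with $-1\le r\le n$.
\item The group $\Z/2\times\Z/2$ cannot act freely and simplicially on a nonempty mod $2$ homology sphere.
\end{enumerate}
\end{theorem}

Call an automorphism of the face lattice of $P$ \emph{free} if it fixes no face other than $\emptyset$ and $P$. An antipodal map is free, because a nonempty face with $F=-F$ contains the origin. Any conjugate of a free automorphism is free.

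\begin{lemma}\label{commute}
Two commuting free involutions of the face lattice of a polytope are equal.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be such involutions for a $d$-polytope, and suppose that $\gamma=\alpha\beta$ is not the identity. Let $\Sigma$ be the barycentric subdivision of the boundary, so that $\Sigma$ is a $(d-1)$-sphere whose simplices are the chains of nonempty proper faces. Automorphisms preserve dimension, so a chain which is mapped to itself is fixed elementwise. In particular $\alpha$ and $\beta$ have no fixed points on $\Sigma$, and the fixed set of $\gamma$ is the subcomplex induced by the faces which $\gamma$ fixes.

By Theorem~\ref{smith}(i), this subcomplex is a mod 2 homology $r$-sphere. It is not all of $\Sigma$, so $r\le d-2$. Its complement deformation retracts onto the subcomplex $\Sigma'$ induced by the remaining faces, and Alexander duality shows that $\Sigma'$ is a mod 2 homology $(d-2-r)$-sphere. The group $\{1,\alpha,\beta,\gamma\}$ preserves $\Sigma'$ and acts freely on it. This contradicts Theorem~\ref{smith}(ii).
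\end{proof}

\begin{theorem}\label{lattice}
If two centrally symmetric polytopes are combinatorially equivalent, then there is an equivariant isomorphism between their face lattices.
\end{theorem}

\begin{proof}
Let $\varphi$ be an isomorphism from the face lattice of $P$ to that of $Q$. Denote the antipodal maps by $\sigma$ and $\sigma'$, and put $\tau=\varphi^{-1}\sigma'\varphi$ and $\rho=\sigma\tau$. Then $\sigma\rho\sigma=\rho^{-1}$, and so for every integer $j$,
\[
\sigma\rho^{2j}=\rho^{-j}\sigma\rho^{j},\qquad \sigma\rho^{2j+1}=\rho^{-j}\tau\rho^{j}.
\]
Thus every $\sigma\rho^i$ is a free involution.

If $\rho$ had even order $2r$, then $\sigma\rho^r$ would commute with $\sigma$ and differ from it, contrary to Lemma~\ref{commute}. So $\rho$ has odd order, and $\rho^{2j}=\rho$ for some $j$. This gives $\tau=\sigma\rho=\rho^{-j}\sigma\rho^j$. The isomorphism $\psi=\varphi\rho^{-j}$ then satisfies $\psi\sigma\psi^{-1}=\varphi\tau\varphi^{-1}=\sigma'$.
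\end{proof}

Combining this with Theorem~\ref{classical} gives the following.

\begin{corollary}\label{positive}
The antipodal map of a centrally symmetric $d$-polytope is determined up to isomorphism by the $(d-2)$-skeleton in general, by the $\lfloor d/2\rfloor$-skeleton among simplicial polytopes, and by the graph among simple polytopes.
\end{corollary}

\section{Doubling vertices}

From now on we identify a face of a simplicial polytope with its vertex set. We begin with a perturbation lemma, which will be used twice.

Let $X=-X$ be a finite spanning subset of $\R^d\setminus\{0\}$. Call a nonempty subset $T\subset X$ \emph{firm} if it is affinely independent, and some affine function vanishes on $T$ and is positive on $X\setminus T$. Call it \emph{buried} if its barycentre is interior to $\conv X$.

\begin{lemma}\label{perturb}
The points of $X$ can be moved, keeping $X=-X$, so that $\conv X$ becomes simplicial, every firm set is a face, and no buried set lies in a proper face.
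\end{lemma}

\begin{proof}
Both properties survive small perturbations. This is clear for buried sets. For a firm set $T$, affine independence lets us adjust the affine function slightly so that it vanishes on the perturbed copy of $T$. After a small generic symmetric perturbation, any $d+1$ points of $X$ which include no antipodal pair are affinely independent. No facet contains an antipodal pair, so every facet contains exactly $d$ points of $X$.
\end{proof}

Now let $B$ be a centrally symmetric simplicial $d$-polytope, let $Z=-Z$ be a set of its vertices, and suppose that each $z\in Z$ is given a vector $w_z\in\R^d$, with $w_{-z}=-w_z$. For each facet $G$, fix an affine function $f_G$ which vanishes on $G$ and is positive at the other vertices of $B$. We write $\langle f,w\rangle$ for the value at $w$ of the linear part of an affine function $f$. Say that a nonempty proper face $F$ is \emph{balanced} if the vectors
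\[
\bigl(\langle f_G,w_z\rangle\bigr)_{z\in F\cap Z},\qquad G\text{ a facet containing }F,
\]
positively span $\R^{F\cap Z}$. This holds vacuously when $F\cap Z=\emptyset$. The condition is modelled on the familiar criterion for a face to survive a projection; compare \cite{Zie}.

\begin{lemma}\label{doubling}
Suppose that every vertex of $B$ is balanced. Then there is a centrally symmetric simplicial $d$-polytope $D$, whose vertices are labelled by the vertices of $B$ outside $Z$ together with two symbols $z^+,z^-$ for each $z\in Z$, with the following properties. Here $\pi$ is the map which erases superscripts.
\begin{enumerate}[(i)]
\item The map $\pi$ commutes with the antipodal maps, and the antipode of $z^{\pm}$ is $(-z)^{\pm}$.
\item If $T$ is a proper face of $D$, then $\pi(T)$ is a proper face of $B$.
\item If $F$ is a balanced face of $B$, then $\pi^{-1}(F)$ is a proper face of $D$.
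\end{enumerate}
\end{lemma}

\begin{proof}
For small $\varepsilon>0$, let $X$ be obtained from the vertex set of $B$ by replacing each $z\in Z$ by the two points $z^\pm=z\pm\varepsilon w_z$. Then (i) holds for $X$.

If $\pi(T)$ lies in no facet of $B$, then every convex combination of its points with positive coefficients is interior to $B$. Hence $T$ is buried when $\varepsilon$ is small.

Next let $F$ be balanced. Some combination $f$ of the functions $f_G$ with $G\supset F$, having all coefficients positive, satisfies $\langle f,w_z\rangle=0$ for every $z\in F\cap Z$. It vanishes on $\pi^{-1}(F)$, and for small $\varepsilon$ it is positive on the rest of $X$. Consider an affine dependence on $\pi^{-1}(F)$, in which $z^\pm$ has coefficient $\lambda_z^\pm$. Applying $f_G$ gives
\[
\sum_{z\in F\cap Z}(\lambda_z^+-\lambda_z^-)\langle f_G,w_z\rangle=0\qquad\text{for all facets }G\supset F,
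\]
so $\lambda_z^+=\lambda_z^-$ for each $z$. The dependence is thus one among the vertices of the simplex $F$, and all its coefficients vanish. So $\pi^{-1}(F)$ is firm.

Lemma~\ref{perturb} now gives $D$. Every point of $X$ is a vertex of $D$, because the vertices of $B$ are balanced.
\end{proof}

We call $z^+$ and $z^-$ \emph{twins}.

\begin{rmk}\label{twins}
Suppose that every face of $B$ of dimension at most $k$ is balanced. Then a set of at most $k+1$ vertices of $D$ is a face exactly when its image under $\pi$ is a face of $B$. Consequently, interchanging the twins in any collection of pairs is an automorphism of the $k$-skeleton of $D$.
\end{rmk}

\section{A cycle of twins}\label{cycle}

Throughout this section, $k\ge1$ and $d=2k+2$. We construct a polytope $B$ to which Remark~\ref{twins} applies, in which $Z$ is the vertex set of a cycle.

Label the vertices of the $d$-dimensional cross-polytope as $v_i$, $i\in\Z/2d$, so that $v_{i+d}=-v_i$. Any $d$ consecutive vertices form a facet. Put
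\[
F_i=\{v_i,\dots,v_{i+d-1}\},\qquad R_i=F_{i-1}\cap F_i=\{v_i,\dots,v_{i+2k}\}.
\]
First stack a vertex $x_i$ on each facet $F_i$. Then subdivide each ridge $R_i$ stellarly, with a new vertex $y_i$. Each step is realised by placing a point just beyond the face concerned \cite{ES}, and we treat antipodal faces together. The result is a centrally symmetric simplicial $d$-polytope $B$, with $x_{i+d}=-x_i$ and $y_{i+d}=-y_i$. Let $Z$ be the set of all the new vertices. The facets of $B$ which meet $Z$ are the following.
\begin{align}
&\{x_i\}\cup(F_i\setminus\{v\}), && v\in R_i\cap R_{i+1};\label{typeone}\\
&\{x,y_i\}\cup(R_i\setminus\{v\}), && x\in\{x_{i-1},x_i\},\ v\in R_i.\label{typetwo}
\end{align}
Thus $Z$ induces a cycle $C=(\dots,y_i,x_i,y_{i+1},\dots)$ of length $4d$. The antipodal map rotates it by half a turn, and every face of $B$ meets $Z$ in the empty set, a vertex, or an edge of $C$.

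\begin{lemma}\label{balanced}
The vectors $w_z$, with $w_{-z}=-w_z$, can be chosen so that every face of $B$ of dimension at most $k$ is balanced.
\end{lemma}

\begin{proof}
Put $\theta=2\pi/(2k+1)$, and define
\[
w^0_{x_i}=\sum_{t=1}^{2k}\sin(t\theta)\,(v_{i+t}-x_i),\qquad
w^0_{y_i}=\sum_{t=0}^{2k}\sin((t-1)\theta)\,(v_{i+t}-y_i).
\]
Write $c_z(v)$ for the coefficient of $v-z$ in $w_z^0$, and $S_z$ for the set of vertices with $c_z(v)\ne0$. Then
\[
S_{x_i}=R_i\cap R_{i+1},\qquad S_{y_i}=R_i\setminus\{v_{i+1}\},
\]
and in both cases $c_z$ is positive at $k$ vertices and negative at $k$ vertices. For every facet $G$ containing $z$,
\begin{equation}\label{pairing}
\langle f_G,w_z^0\rangle=\sum_{v\in S_z}c_z(v)f_G(v).
\end{equation}

Inspection of \eqref{typeone} and \eqref{typetwo} shows that exactly two facets containing $z$ contain all of $S_z$. They are the sets $S_z\cup\{z,z'\}$, where $z'$ is either neighbour of $z$ on $C$; we call them \emph{special} for $z$. On them, \eqref{pairing} vanishes. Every other facet containing $z$ omits exactly one vertex $v$ of $S_z$, and then \eqref{pairing} has the sign of $c_z(v)$.

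The hyperplanes of the two special facets are distinct and meet at $z$, so they are not parallel. Choose $u_z\in\R^d$ so that $\langle f_G,u_z\rangle$ is positive for one special facet and negative for the other, and do this so that $u_{-z}=-u_z$. We take $w_z=w_z^0+\delta u_z$, with $\delta>0$ small enough that none of the nonzero signs in \eqref{pairing} changes.

Let $F$ be a face with at most $k+1$ vertices which meets $Z$. There are two cases.

Case 1: $F\cap Z=\{z\}$. We need two facets containing $F$ at which $\langle f_G,w_z\rangle$ has opposite signs. Suppose first that some $v\notin F$ has $c_z(v)>0$. As $F$ is the intersection of the facets containing it, one of these omits $v$, and this facet gives a positive value. Otherwise $F$ consists of $z$ and the $k$ vertices at which $c_z$ is positive. Then $F$ lies in both special facets, and one of them gives a positive value. The same argument produces a negative value.

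Case 2: $F\cap Z=\{x,y_i\}$, where $x$ is $x_{i-1}$ or $x_i$. Then $F=\{x,y_i\}\cup T$, with $T\subset R_i$ and $|T|\le k-1$. The facets containing $F$ are those in \eqref{typetwo} with $v\notin T$. Both $S_x$ and $S_{y_i}$ are subsets of $R_i$. So when $\delta=0$, the facet omitting $v=v_{i+t}$ contributes a positive multiple of the vector $(c_x(v),c_{y_i}(v))$. For $0\le t\le2k$, this vector is
\[
\bigl(\sin(t\theta),\,\sin((t-1)\theta)\bigr)\ \text{ if }x=x_i,\qquad
\bigl(\sin((t+1)\theta),\,\sin((t-1)\theta)\bigr)\ \text{ if }x=x_{i-1}.
\]
In each case we have the image of $(\cos t\theta,\sin t\theta)$ under a linear map. Its determinant is $\pm\sin\theta$ or $\pm\sin2\theta$, which is nonzero since $2k+1$ is odd and at least 3. Every open half-plane bounded by a line through the centre of a regular $(2k+1)$-gon contains at least $k$ of its vertices. It still contains one after $k-1$ are deleted, so our vectors positively span $\R^2$. They continue to do so for small $\delta$.
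\end{proof}

Let $D$ be the polytope obtained from this choice by Lemma~\ref{doubling}. Each edge $e=zz'$ of $C$ is balanced, so $\pi^{-1}(e)$ is a tetrahedral face of $D$. Choose a facet $G_e\supset\pi^{-1}(e)$ of $D$, in such a way that $G_{-e}=-G_e$.

\begin{rmk}\label{facets}
By Lemma~\ref{doubling}(ii), the other $d-4$ vertices of $G_e$ are among the $v_i$. Hence the facets $G_e$ are distinct, and each is preserved by every interchange of twins.
\end{rmk}

\section{Polytopes with the same skeleton}

The interchanges of twins do not yet give inequivalent antipodal maps, since all they do is conjugate the antipodal map of $D$. We now link each pair of twins to the next, so that they are strung on two disjoint cycles. The $k$-skeleton will see both cycles, but not whether the antipodal map preserves or exchanges them.

\begin{theorem}\label{main}
For every $d\ge4$, there are centrally symmetric simplicial $d$-polytopes $P$ and $Q$ such that
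\begin{enumerate}[(i)]
\item $P$ and $Q$ have isomorphic $(\lfloor d/2\rfloor-1)$-skeleta, and
\item no isomorphism between the graphs of $P$ and $Q$ is equivariant.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $d=2k+2$, and keep the notation of \S\ref{cycle}. Orient $C$ cyclically; the antipodal map preserves this orientation. Let $s$ assign a sign $s(e)=\pm$ to each edge of $C$, with $s(-e)=s(e)$. For each edge $e$, directed from $z$ to $z'$, perform five stackings on $D$.
\begin{enumerate}[(a)]
\item Stack a vertex $a_e$ on $G_e$.
\item For each sign $\eta$, stack $b_e^\eta$ on the facet $(G_e\setminus\{z^{-\eta}\})\cup\{a_e\}$.
\item For each sign $\eta$, stack $m_e^\eta$ on the facet $(G_e\setminus\{z^{-\eta},z'^{\,-s(e)\eta}\})\cup\{a_e,b_e^\eta\}$.
\end{enumerate}
Thus $m_e^\eta$ is adjacent to $z^\eta$ and $z'^{\,s(e)\eta}$, and to neither of their twins. Treating $e$ and $-e$ together, we obtain a centrally symmetric simplicial $d$-polytope $P(s)$.

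Fix an edge $e_0$ of $C$. Let $P=P(s)$ with $s$ positive everywhere, and let $Q=P(s')$, where $s'$ is negative on $e_0$ and $-e_0$ and positive elsewhere. Deleting these two edges cuts $C$ into two paths, which are antipodal to each other. Put $t(z)=+$ on one path and $t(z)=-$ on the other. Then
\begin{equation}\label{signs}
t(-z)=-t(z),\qquad s'(e)=t(z)t(z')\quad\text{for each edge }e=zz'.
\end{equation}

(i) Define a bijection $\psi$ from the vertices of $P$ to those of $Q$ as follows. It fixes each $v_i$ and each $a_e$, and
\[
z^\eta\mapsto z^{t(z)\eta},\qquad b_e^\eta\mapsto b_e^{t(z)\eta},\qquad m_e^\eta\mapsto m_e^{t(z)\eta},
\]
where in the last two formulas $z$ is the initial vertex of $e$. By Remarks~\ref{twins} and~\ref{facets}, $\psi$ restricts to an automorphism of the $k$-skeleton of $D$ which preserves every $G_e$. By \eqref{signs}, it carries the vertex set of each facet used in (a), (b), (c) for $P$ to that of the corresponding facet for $Q$. Since $k\le d-2$, stacking a vertex on a facet removes nothing from the $k$-skeleton, and adds precisely the sets formed by the new vertex and at most $k$ vertices of that facet. Hence $\psi$ is an isomorphism of $k$-skeleta.

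(ii) We describe a subgraph $H$ of the graph of $P(s)$, using only adjacency. The vertices $m_e^\eta$, $b_e^\eta$ and $a_e$ have degrees $d$, $d+1$ and $d+4$ respectively. Every vertex of $D$ has degree at least $d+5$. Indeed, $v_i$ keeps its $2d-2$ neighbours in the cross-polytope, and is adjacent to $x_j^+$ and $x_j^-$ for each of the $d$ facets $F_j$ containing it. The vertex $z^\eta$ is adjacent to its twin, to four twins over the neighbours of $z$ on $C$, to at least $d-1$ of the $v_i$, and to two of the $a_e$.

So a vertex $m$ of degree $d$ has exactly one neighbour of degree $d+4$, and this neighbour is adjacent to exactly one more vertex $m^*$ of degree $d$. Let $H$ consist of the edges $mp$, where $m$ has degree $d$, and $p$ has degree at least $d+5$ and is not adjacent to $m^*$. Any isomorphism from the graph of $P$ to that of $Q$ respects this description.

If $m=m_e^\eta$, then $m^*=m_e^{-\eta}$, and the edges of $H$ at $m$ go to $z^\eta$ and $z'^{\,s(e)\eta}$. In $P$, therefore, $H$ consists of two disjoint cycles, one through all the vertices $z^+$ and one through all the vertices $z^-$. The antipodal map preserves each of them, by Lemma~\ref{doubling}(i). In $Q$, by \eqref{signs}, $H$ again consists of two disjoint cycles, one through the vertices $z^{t(z)}$ and one through the vertices $z^{-t(z)}$. The antipode of $z^{t(z)}$ is
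\[
(-z)^{t(z)}=(-z)^{-t(-z)},
\]
so the antipodal map of $Q$ exchanges the two cycles. Thus no isomorphism of the graphs is equivariant.

For $d=2k+3$, take centrally symmetric bipyramids over the two $(2k+2)$-polytopes just constructed. They are simplicial. The $k$-skeleton of such a bipyramid is determined by that of its base, so (i) holds. In $P$ and $Q$, every vertex has at least two non-neighbours other than itself. This is clear for the stacked vertices, from their degrees. The vertex $z^\eta$ is not adjacent to $(-z)^\pm$, and $v_i$ is not adjacent to $x_j^\pm$ when $-v_i\in F_j$. So the apices are the only vertices of the bipyramids with just one non-neighbour. An equivariant isomorphism between the graphs of the bipyramids would then restrict to one between the graphs of $P$ and $Q$.
\end{proof}

For even $d$, the polytope $D$ has $2d+8d$ vertices, and we have added five for each of the $4d$ edges of $C$. This gives the count of $30d$ mentioned in \S1.

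Corollary~\ref{positive} and Theorem~\ref{main} leave no case undecided for simplicial polytopes.

\begin{corollary}\label{threshold}
Let $k\ge1$. The $k$-skeleton determines the antipodal map up to isomorphism among centrally symmetric simplicial $d$-polytopes if and only if $k\ge\lfloor d/2\rfloor$.
\end{corollary}

\section{Arbitrary antipodal maps}

When the dimension may be large, the skeleton imposes almost nothing on the antipodal map. We realise the polytopes of this section as linear images of cross-polytopes, by prescribing the relations among their vertices. This is the point of view of McMullen and Shephard \cite{MS}.

Denote by $O_N$ the boundary complex of the $N$-dimensional cross-polytope, and by $K*O_N$ its join with a simplicial complex $K$.

\begin{theorem}\label{universal}
Let $K$ be a finite simplicial complex with at least one vertex, and let $k\ge1$. There are integers $N$ and $d$, depending only on $K$ and $k$, with the following property. For every admissible involution $\sigma$ of $K$, there is a centrally symmetric simplicial $d$-polytope whose $k$-skeleton consists of its proper faces listed by the $k$-skeleton of $K*O_N$, and whose antipodal map acts as $\sigma$ on $K$ and in the usual way on $O_N$.
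\end{theorem}

\begin{proof}
Fix $\sigma$, and let $K$ have $2n$ vertices. The $n$ orbits $\{v,\sigma v\}$ are minimal nonfaces of $K$. Any other minimal nonface $M$ contains no orbit, so $2\le|M|\le n$ and $\sigma M\ne M$. These other minimal nonfaces therefore fall into pairs $\{M_i,\sigma M_i\}$, $1\le i\le r$, and the number $r$ does not depend on $\sigma$. Put
\[
L=4n(k+1),\qquad N=rL,\qquad d=n+r(L-1).
\]
Start with a real vector space whose basis consists of one vertex from each orbit, together with symbols $g_{ij}$ for $1\le i\le r$, $1\le j\le L$. Identify $\sigma v$ with $-v$. Factor out the $r$ independent relations
\begin{equation}\label{relation}
\sum_{v\in M_i}v=\frac{|M_i|-\frac12}{L}\sum_{j=1}^Lg_{ij}.
\end{equation}
The quotient has dimension $d$. Let $X$ consist of the images of the vertices of $K$ and of the vectors $\pm g_{ij}$, which we regard as the vertices of $O_N$.

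Every antipodal pair in $X$ is buried. By \eqref{relation}, the barycentre of $M_i$ is a point of $\conv X$ multiplied by $1-1/(2|M_i|)$. So $M_i$ and $\sigma M_i$ are buried too. Thus every minimal nonface of $K*O_N$ is buried.

Now let $T$ be a nonempty face of $K*O_N$ with at most $k+1$ vertices. We construct a linear functional $\ell$ which equals 1 on $T$ and is less than 1 at every other point of $X$. Give it the value $1$ on $T$, the value $-1$ on $-T$, and the value 0 at the remaining vertices of $K$. Since $T$ contains neither $M_i$ nor $\sigma M_i$,
\[
\Bigl|\sum_{v\in M_i}\ell(v)\Bigr|\le|M_i|-1.
\]
Relation \eqref{relation} then prescribes a value for $\sum_j\ell(g_{ij})$, of modulus at most
\[
L-\frac{L}{2|M_i|-1}\le L-\frac{L}{2n-1}<L-2(k+1).
\]
For this $i$, suppose that $q$ of the values $\ell(g_{ij})$ have already been assigned, so that $q\le k+1$. The other $L-q$ must have a prescribed sum, of modulus less than $L-2(k+1)+q\le L-q$. We give them a common value, which lies in $(-1,1)$. This defines $\ell$ on the quotient. In particular, taking $|T|=1$ shows that the points of $X$ are distinct and nonzero.

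A nontrivial combination of the relations \eqref{relation} involves at least $L>k+1$ of the $g_{ij}$, so $T$ is linearly independent. Hence $T$ is firm, and Lemma~\ref{perturb} gives the required polytope.
\end{proof}

\begin{corollary}\label{many}
For every $r$ and $k$, there are $r$ centrally symmetric simplicial polytopes of the same dimension and with isomorphic $k$-skeleta, no two of which have equivariantly isomorphic graphs.
\end{corollary}

\begin{proof}
We may assume $r\ge2$. Let $\Gamma$ be the Cartesian product of the complete graphs $K_4,K_6,\dots,K_{2r+2}$, and let $K$ be the complement of $\Gamma$, viewed as a 1-dimensional complex. For $2\le j\le r+1$, let $\sigma_j$ act on the factor $K_{2j}$ as an involution without fixed points, and trivially on the other factors. It moves each vertex along an edge of $\Gamma$, so it is admissible for $K$. Let $P_j$ be the polytope given by Theorem~\ref{universal}.

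The complement of the graph of $P_j$ is the disjoint union of $\Gamma$ and a matching. In this complement, each antipodal pair lies in a unique maximal clique, and the sizes of these cliques are $2j$ for pairs in $\Gamma$ and 2 for the others. So the graph and the antipodal map together determine $j$.
\end{proof}

\section{What remains}

For nonsimplicial $d$-polytopes, Theorem~\ref{main} gives a negative answer when $k<\lfloor d/2\rfloor$, and Corollary~\ref{positive} gives a positive answer when $k\ge d-2$. These ranges cover everything for $d\le4$. We do not know what happens for $\lfloor d/2\rfloor\le k\le d-3$. There an automorphism of the $k$-skeleton need not extend to the face lattice, so the argument of \S2 is not available.

Theorem~\ref{lattice} provides one equivariant equivalence. It does not say that every combinatorial equivalence is equivariant. Its proof shows that a counterexample to this stronger statement would yield a dihedral group of order $2p$, with $p$ an odd prime, acting faithfully on a sphere with all its involutions free of fixed points. Milnor \cite{Mil} proved that such a group cannot act freely on a sphere, but the rotations are allowed to have fixed points here. We do not know whether such a group can act in this way on the face lattice of a centrally symmetric polytope, with the antipodal map as one of its involutions.

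\begin{thebibliography}{99}
\bibitem{Win} M. Winter, Does the edge-graph of a centrally symmetric polytope determine which vertices are antipodal?, question on MathOverflow.
\end{thebibliography}

\end{document}
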